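\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{maintheo}[lem]{Main Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}

\title{Bisectors in bad groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fr\'econ's theorem that bad groups of Morley
rank~3 do not exist. It uses one set of rank~2 and two kinds of symmetry:
inversion, and the action of a single centralizer.
\end{abstract}

\maketitle

\section{Introduction}

Morley rank is a dimension for definable sets which, over an algebraically
closed field, is the usual dimension of algebraic geometry. Cherlin \cite{Che}
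and Zilber \cite{Zil} conjectured that the infinite simple groups of finite
Morley rank are algebraic groups over algebraically closed fields; see
\cite{Tent} for a recent survey.

The first difficulty appears in rank~3. A {\em bad group} is a connected
nonsolvable group of Morley rank~3 without a definable subgroup of Morley
rank~2. (Connectedness is tacit in \cite{Fre}. It is needed to exclude, for
instance, the product of a simple abelian threefold by $A_5$.)

\begin{fact}[Cherlin \cite{Che}]\label{cherlin}
A simple group of Morley rank $3$ is either bad or isomorphic to $\PSL_2(K)$
for an algebraically closed field $K$.
\end{fact}

In 2016, Fr\'econ removed the first alternative. Our purpose is to prove his
theorem more simply.

\begin{maintheo}[Fr\'econ \cite{Fre}]\label{main}
Bad groups do not exist. Hence, by Fact~\ref{cherlin}, the simple groups of
Morley rank $3$ are all of the form $\PSL_2(K)$ with $K$ algebraically closed.
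\end{maintheo}

Fr\'econ regards the cosets of centralizers as lines, and extracts a plane from
the set of those $x$ for which the equation $[x,y]=g$ has a solution. The plane
yields an involutive automorphism, against a theorem of Delahan and Nesin
\cite[Proposition 13.4]{BN}. Poizat and Wagner \cite{PW,Wag} shortened and
generalized this argument, and Poizat \cite{Poi18} brought out the role of
symmetries in it. The shortest account known to us is that of Corredor and
Deloro \cite{CD}, who systematize the ideas of Poizat and Wagner and use group
actions in place of incidence geometry.

The route taken in \cite{Fre,PW,Wag} has three stages. One isolates a set of
rank~2 and degree~1 which is, generically, a union of lines through {\em each}
of its generic points. One builds an automorphism from this set. Finally one
appeals to the theorem on involutive automorphisms, or proves a version of it.

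Our argument needs the lines through {\em one} point only. We take two
noncommuting conjugate elements $a$ and $c$, and we consider their
{\em bisector} $X$, which has rank at most~2 (\S\ref{secbis}). It contains a
{\em cone} $Y$ of rank~2, which is a union of subgroups and so is stable under
inversion. The key observation (\S\ref{seccone}) is that the centralizer $B$ of
$ca^{-1}$ acts on $X$; being connected, it preserves $Y$ up to a set of smaller
rank. Inversion and $B$ already suffice to produce an automorphism
(\S\ref{secend}). Moreover this automorphism is known explicitly on $B$, and
it visibly preserves every conjugacy class, which is at once absurd. So there is
no plane to construct, no Morley degree to compute, and no need for the
Delahan--Nesin theorem or for the extraction of square roots. About bad groups
we assume only the classical results of Cherlin and Nesin
(Fact~\ref{bad}), which are also the starting point of \cite{Fre}.

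Several ingredients are borrowed. The bisector is a translate of Fr\'econ's set,
and both its rank bound and the cone come from \cite[\S4]{Fre}, although we
prove the bound differently. The use of inversion is due to Poizat (see
\cite[\S5]{Fre}). Reading an automorphism off a stabilizer in $G\times G$ is
done in \cite[\S3]{PW} and, modulo sets of smaller rank, in \cite[\S4]{Wag}.
Our last step is a relative of the remark in \cite[\S3]{Wag} that a nontrivial
fixed element is never conjugate to an inverted one. What we believe to be new
is the use of the action of $B$, and the shortcuts that it allows.

\subsection*{The example of the rotation group}
The following picture is not used in the proof, but it explains the
terminology. Two unit quaternions are conjugate when they have the same real
part, so the bisector of $a$ and $c$ is the great sphere of points equidistant
from $a$ and $c$. For $a$ and $c$ as above this sphere passes through $1$, and
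it coincides with the cone. The resulting automorphism of $\SO_3(\mathbb R)$ is
conjugation by the half-turn with axis $a-c$. There is no contradiction here,
because each rotation is conjugate to its inverse.

\section{Background material}

Our general reference is \cite{BN}. Definable means definable with parameters,
and $\rk$ is the Morley rank. We write $x^y=y^{-1}xy$, we write $x\sim y$ when
$x$ and $y$ are conjugate, and $C(x)$ is the centralizer of $x$.

\subsection{Rank and degree}
We use the following properties of sets definable in a group of finite Morley
rank (see \cite{Poi87} and \cite[Chapters 4 and 5]{BN}).
\begin{itemize}
\item A set with infinitely many pairwise disjoint infinite definable subsets
has rank at least~2.
\item Rank is {\em definable}: in a uniformly definable family, the parameters
of the members of a given rank form a definable set.
\item Rank is {\em additive}: if the fibers of a definable surjection $E\to F$
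all have rank $r$ (resp.\ at most $r$), then $\rk E$ is equal to (resp.\ at
most) $r+\rk F$.
\item A set of rank $r$ has finite {\em degree}. Thus it has only finitely many
definable subsets, if we identify two subsets whose symmetric difference has
rank less than $r$.
\item A group is {\em connected} if it has no proper definable subgroup of
finite index. It then has degree~1, so that the intersection of two definable
subsets of full rank has full rank.
\end{itemize}

\subsection{Bad groups}
The infinite proper definable subgroups of a simple bad group are called its
{\em Borel subgroups}.

\begin{fact}[{\cite[\S5.2]{Che}, \cite{Nes}}]\label{bad}
The quotient of a bad group by its center is a simple bad group. In a simple
bad group:
\begin{enumerate}
\item the centralizer of any nontrivial element is a Borel subgroup;
\item Borel subgroups are connected, abelian, self-normalizing and of rank $1$;
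\item any two distinct Borel subgroups are conjugate and intersect trivially;
\item no element has order $2$.
\end{enumerate}
\end{fact}

From now on we suppose, for a contradiction, that $G$ is a simple bad group.

\begin{lem}\label{basic}
\leavevmode
\begin{enumerate}
\item Every conjugacy class has rank at most $2$ and meets every Borel subgroup.
\item A definable subgroup containing two distinct Borel subgroups is $G$.
\item If $w\sim w^{-1}$, then $w=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element $x\neq1$ lies in $C(x)$, which has rank~1 and is conjugate to
every Borel subgroup. (2) Otherwise it would be a Borel subgroup, contrary to
Fact~\ref{bad}(3). (3) If $w\ne1$ and $w^r=w^{-1}$, then $r$ normalizes $C(w)$.
So $r\in C(w)$, and $w$ has order~2.
\end{proof}

\section{Bisectors}\label{secbis}

\begin{defi}
The {\em bisector} of two elements $a$ and $c$ of $G$ is the definable set
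\[
X(a,c)=\{z\in G \mid a^{-1}z\sim c^{-1}z\}.
\]
\end{defi}

Since $(uav)^{-1}(uzv)=(a^{-1}z)^v$, and likewise for $c$, we have
\begin{equation}\label{move}
u\,X(a,c)\,v=X(uav,ucv)\qquad\text{for all }u,v\in G.
\end{equation}

\begin{lem}\label{small}
If $a\neq c$, then $\rk X(a,c)\leq2$.
\end{lem}

\begin{proof}
Write $a\equiv c$ when $\rk X(a,c)=3$. As $G$ is connected and
$X(a,c)\cap X(c,e)\subseteq X(a,e)$, this is an equivalence relation. By
\eqref{move} it is invariant under left and right translations, so it is
congruence modulo a normal subgroup. If the lemma fails, then simplicity gives
$1\equiv g$ for all $g\in G$, and the set
\[
\{(g,z)\in G\times G\mid z\sim g^{-1}z\}
\]
has rank $3+3$. But its fiber over any $z$ is in definable bijection with the
conjugacy class of $z$, so its rank is at most $3+2$.
\end{proof}

\section{A cone and its symmetries}\label{seccone}

Since $G$ has no nontrivial abelian normal subgroup, we can fix two conjugate
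elements $a$ and $c$ which do not commute. We put
\[
X=X(a,c),\qquad T=\{y\in G\mid a^y=c\},\qquad
Y=\bigcup_{y\in T}C(y),\qquad B=C(ca^{-1}).
\]
The {\em cone} $Y$ is definable, and $Y=Y^{-1}$ because it is a union of
subgroups. The Borel subgroup $B$ does not contain $a$, so $B^a\neq B$.

\begin{lem}\label{cone}
We have $Y\subseteq X$ and $\rk Y=\rk X=2$.
\end{lem}

\begin{proof}
If $y\in T$ and $z\in C(y)$, then $(a^{-1}z)^y=c^{-1}z$. Hence $Y\subseteq X$.

The set $T$ is a coset of $C(a)$, so it is infinite, and it is disjoint from
$C(a)$. The Borel subgroups $C(y)$ for $y\in T$ are pairwise distinct. Indeed,
if $C(y)=C(y')$ with $y\neq y'$ in $T$, then $1\neq y'y^{-1}\in C(y)\cap C(a)$,
whence $y\in C(y)=C(a)$. Thus the infinite sets $C(y)\setminus\{1\}$ are
pairwise disjoint, and $\rk Y\geq2$. We conclude by Lemma~\ref{small}.
\end{proof}

For definable subsets $U$ and $V$ of $G$, we write $U\approx V$ when their
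symmetric difference has rank less than~2. This equivalence relation is
preserved by translations and by inversion. Consequently
\[
S=\{(u,v)\in G\times G\mid uY\approx Yv\}
\]
is a subgroup of $G\times G$, and it is definable since rank is.

\begin{prop}\label{sym}
\leavevmode
\begin{enumerate}
\item If $(u,v)\in S$, then $(v,u)\in S$.
\item For every $b\in B$, we have $(b,b^a)\in S$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Inverting $uY\approx Yv$ gives $Yu^{-1}\approx v^{-1}Y$, that is,
$vY\approx Yu$.

(2) Let $B$ act on $G$ by $b\cdot z=bz(b^a)^{-1}$. This action fixes $a$. It
also fixes $c$, because $b^c=b^a$ for $b\in B=C(ca^{-1})$. So it preserves $X$,
by \eqref{move}. Since $\rk X=2$, the definable subsets of $X$ fall into
finitely many $\approx$-classes, which $B$ permutes. The stabilizer of the
class of $Y$ is the definable subgroup $\{b\in B\mid (b,b^a)\in S\}$. It has
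finite index in the connected group $B$, so it is $B$.
\end{proof}

\section{The contradiction}\label{secend}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{sym}, the first projection of $S$ contains $B$ and $B^a$,
so it is $G$ by Lemma~\ref{basic}(2). Therefore the subgroup
$N=\{u\in G\mid (u,1)\in S\}$ is normal in $G$.

If $N=G$, then $Y\cap u^{-1}Y$ has rank~2 for every $u\in G$, and the set
$\{(u,y)\in G\times Y\mid uy\in Y\}$ has rank $3+2$. But $(u,y)\mapsto(uy,y)$
maps this set bijectively onto $Y\times Y$, which has rank~4. Hence $N=1$.

It now follows from Proposition~\ref{sym} that $S$ is the graph of an
automorphism $\sigma$ of $G$, with $\sigma^2=\mathrm{id}$ and $\sigma(b)=b^a$
for $b\in B$. By Lemma~\ref{basic}(1), any element of $G$ can be written $b^r$
with $b\in B$ and $r\in G$, and $\sigma(b^r)=b^{a\sigma(r)}\sim b^r$. So
$\sigma$ preserves every conjugacy class.

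Finally, choose $b\in B$ with $b^a\neq b$, and put $w=b^{-1}\sigma(b)\neq1$.
Then
\[
w\sim\sigma(w)=\sigma(b)^{-1}b=w^{-1},
\]
which contradicts Lemma~\ref{basic}(3). Thus no simple bad group exists, and by
Fact~\ref{bad} no bad group exists.
\end{proof}

\begin{rem}
The same proof gives the generalization of Poizat and Wagner in the form stated
in \cite[\S6]{Wag}: a simple group $G$ of rank $2n+1$ cannot be covered by the
conjugates of a definable abelian malnormal subgroup of rank $n$. Call these
conjugates the Borel subgroups. They are the centralizers of the nontrivial
elements, they are connected, and $G$ has no involution \cite[\S2]{Wag}.
Conjugacy classes have rank less than $\rk G$, so $\rk X\leq 2n$ as in
Lemma~\ref{small}, while $\rk Y=2n$ by additivity. Let $\approx$ now mean
equality up to a set of rank less than $2n$. The count which excludes $N=G$
compares $4n+1$ with $4n$.

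Only Lemma~\ref{basic}(2) needs another argument, which is the classical one
with double cosets (see \cite[\S4]{PW}). Let $H$ be a definable subgroup
containing $B$ and another Borel subgroup; we may take $H$ connected. For
$h\in H\setminus B$, the sets $BhB$ and $Bh^{-1}B$ have rank $2n$. They are
disjoint, for $h^{-1}=bhb'$ with $b,b'\in B$ would give
$(hb)^2\in B\cap C(hb)=1$. Hence $\rk H>2n$, and $H=G$.
\end{rem}

\end{document}
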